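\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title[Sharp causality bounds for dissipative modes]
{Sharp causality bounds for the transport coefficients\\ of dissipative sound and diffusion modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

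\begin{abstract}
In this paper, we study the hydrohedron of Heller, Serantes, Spali\'nski and Withers, that is, the set of Taylor coefficients of the dispersion relations $\omega(k)=vk-\frac i2\Gamma k^2+\ldots$ which satisfy the causality condition $\Im\omega\leq|\Im k|$ in a complex disc $|k|<R$. The non-dissipative part of this set was recently determined. Creminelli, Mancini and McBlain asked whether dissipative modes also obey bounds which become stringent as $v$ approaches the speed of light. We answer this question with optimal constants: as $\eps=1-v\to0$, the largest value of $R\Gamma$ is
\[ \frac4\pi\,\eps\Big(\log\frac1\eps+\log\log\frac1\eps+\log\frac{32}\pi+o(1)\Big). \]
At every order, the rescaled sections of the hydrohedron converge to the joint numerical range of the powers of the Volterra operator. We also give a variational formula for all the sharp linear bounds, and a necessary and sufficient condition on any finite number of coefficients of a diffusion mode. As an application, we show that no finite system of polynomial inequalities describes the hydrohedron.
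\end{abstract}

\keywords{causality, dispersion relations, hydrohedron, sound attenuation, positive definite functions, extremal problems}
\subjclass[2020]{30C50, 30E05, 35L40, 42A82, 76Y05}

\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the dispersion relations
\begin{equation}\label{eq:omega}
\omega(k)=\sum_{n=1}^\infty c_nk^n,\qquad k\in\C,\quad |k|<R,
\end{equation}
which obey the causality condition
\begin{equation}\label{eq:causal}
\Im\omega(k)\leq|\Im k|,\qquad |k|<R.
\end{equation}
Here $e^{i(kx-\omega t)}$ is a plane wave in a medium at equilibrium, the speed of light is~$1$, and the complex numbers $c_n$ are the transport coefficients. Condition~\eqref{eq:causal} holds for the poles of a retarded Green function~\cite{H1}, and it is necessary for stability in every inertial frame~\cite{G23}. Letting $k\to0$, we see that the speed and the attenuation of the wave,
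\[ v=c_1,\qquad \Gamma=-2\Im c_2, \]
satisfy $v\in[-1,1]$ and $\Gamma\geq0$. Our aim is to find the optimal restrictions which~\eqref{eq:causal} imposes on the coefficients when dissipation is allowed. We obtain the sharp bounds for $\Gamma$ and for all the higher coefficients as $|v|\to1$ (Theorems~\ref{thm:Gamma} and~\ref{thm:shape}), and we characterize the admissible coefficients at any speed (Theorem~\ref{thm:exact}).

Replacing $\omega(k)$ by $R^{-1}\omega(Rk)$, we may take $R=1$. To restore $R$, one reads $R^{n-1}c_n$ for $c_n$ and $R\Gamma$ for~$\Gamma$.

\begin{definition}
A \emph{causal mode} is a holomorphic function $\omega$ in the unit disc, with $\omega(0)=0$, which satisfies~\eqref{eq:causal} there. We denote by $\mathcal C$ the class of causal modes. We say that $\omega\in\mathcal C$ is a \emph{sound mode} if $c_n/i^{n-1}$ is real for every $n$, and a \emph{diffusion mode} if $\omega(k)=-i\sum_{j\geq1}d_jk^{2j}$ with real $d_j$.
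\end{definition}

\begin{definition}
The \emph{hydrohedron} of order $N$ is the set
\[ \mathcal H_N=\{(c_1,\ldots,c_N):\ \omega\in\mathcal C\}\subset\C^N. \]
For $v\in[-1,1]$, we denote by $\Gamma_*(v)$ the largest attenuation of a causal mode with speed~$v$.
\end{definition}

The class $\mathcal C$ is convex and compact (see Lemma~\ref{lem:herglotz}), so the maximum exists. The symmetry $k\mapsto-k$ shows that $\Gamma_*$ is even. Moreover, if $\omega\in\mathcal C$, then
\begin{equation}\label{eq:sym}
\frac12\Big(\omega(k)-\overline{\omega(-\bar k)}\Big)
\end{equation}
is a sound mode with the same $v$ and $\Gamma$. Hence $\Gamma_*(v)$ is attained by a sound mode.

The problem of describing $\mathcal H_N$ was posed by Heller, Serantes, Spali\'nski and Withers~\cite{H1,H2}. By integrating~\eqref{eq:causal} on circles, they obtained a hierarchy of necessary moment conditions, which for the attenuation gives
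\begin{equation}\label{eq:HSSW}
\Gamma_*(v)\leq\frac{32}{3\pi}-\pi v^2.
\end{equation}
They also proved that $\omega(k)=\pm k$ when $v=\pm1$ (see also~\cite{G23}). However, the right-hand side of~\eqref{eq:HSSW} does not vanish at $v=1$, and in~\cite[\S4]{H2} the possibility is left open that $R\Gamma$ has a positive limit along a family of modes with $v\to1$.

Much more is known without dissipation, that is, when all the $c_n$ are real. In this case, Creminelli, Mancini and McBlain~\cite{CMM} observed that $k\pm\omega(k)$ are typically real functions, which leads to
\begin{equation}\label{eq:CMM}
|c_n|\leq n\,(1-|v|),\qquad n\geq2,
\end{equation}
and Pajer and Salehian~\cite{PS} reduced the description of the coefficients to a Markov moment problem. Both arguments need $\Im\omega$ to vanish on the real axis. Whether dissipative modes obey bounds which become stringent as $v\to1$ is raised as an open problem in~\cite[\S6]{CMM}. Our first result answers it for the attenuation.

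\begin{theorem}\label{thm:Gamma}
Let $\eps=1-|v|\in(0,1]$. Then, for any $\delta>0$,
\begin{equation}\label{eq:explicit}
\Gamma_*(v)\leq\frac4\pi\,(1+\delta)\,\eps\,\log\Big(1+\frac{10}{\delta\eps}\Big).
\end{equation}
Moreover, as $\eps\to0$,
\begin{equation}\label{eq:sharp}
\Gamma_*(v)=\frac4\pi\,\eps\,\Big(\log\frac1\eps+\log\log\frac1\eps+\log\frac{32}\pi+o(1)\Big).
\end{equation}
\end{theorem}

In particular, the linear rate in~\eqref{eq:CMM} fails for dissipative modes. The logarithmic correction already occurs for a transport equation with delay, see Example~\ref{ex:delay}.

\begin{remark}
For $v=0.999$, estimate~\eqref{eq:explicit} with $\delta=1/8$ gives $R\Gamma<0.017$, whereas the right-hand side of~\eqref{eq:HSSW} is about $0.26$. In fact, \eqref{eq:HSSW} is sharp only at $v=0$, see Remark~\ref{rem:strict}.
\end{remark}

Each further coefficient carries one more logarithm. To describe the coefficients jointly, we set
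\begin{equation}\label{eq:mn}
\lambda=\frac4\pi\log\frac5\eps,\qquad m_n=-\frac{c_n}{\eps\,(i\lambda)^{n-1}},\quad n\geq2,
\end{equation}
and we denote by $\mathcal K_N(\eps)$ the set of the vectors $(m_2,\ldots,m_N)$ which come from causal modes with $v=1-\eps$. Let $Vg(r)=\int_0^rg(t)\,dt$ be the Volterra operator on the complex space $L^2(0,1)$, and let
\[ \mathcal V_N=\big\{\big(\langle Vg,g\rangle,\langle V^2g,g\rangle,\ldots,\langle V^{N-1}g,g\rangle\big):\ \|g\|_{L^2}\leq1\big\}. \]

\begin{theorem}\label{thm:shape}
For any $n\geq2$ there exists $C_n>0$ such that every causal mode with $\eps=1-|v|>0$ satisfies
\begin{equation}\label{eq:cn}
|c_n|\leq C_n\,\eps\,\Big(\log\frac5\eps\Big)^{n-1}.
\end{equation}
Moreover, for any $N\geq2$, the set $\mathcal K_N(\eps)$ converges to $\mathcal V_N$ in the Hausdorff distance, as $\eps\to0$. If only sound modes are considered, the limit is $\{\Re m:\ m\in\mathcal V_N\}$.
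\end{theorem}

Thus the power of the logarithm in~\eqref{eq:cn} is optimal for every $n$. The sharp asymptotic bound for any real linear combination of the $\Re m_n$ and $\Im m_n$ is an endpoint of the spectrum of an explicit integral operator, see Example~\ref{ex:third}.

\begin{remark}
Sharpness always refers to the class $\mathcal C$, that is, to the information contained in~\eqref{eq:omega} and~\eqref{eq:causal}. We do not claim that the extremal modes come from a microscopic theory. In~\cite{H1,H2}, $R$ is the radius of convergence of~\eqref{eq:omega}. This convention gives the same sharp bounds: the modes with radius of convergence exactly $1$ are dense in $\mathcal C$, as one sees by taking convex combinations with one of them. If~\eqref{eq:causal} only holds in a smaller disc, as may happen in kinetic models~\cite{G26a}, then $R$ is the radius of that disc.
\end{remark}

The idea that a light cone limits diffusion from above was put forward in~\cite{HHM}. Bounds for the diffusivity and the viscosity of theories with purely relaxational spectra are obtained in~\cite{G26b}, and bounds for hydrodynamic models are studied in~\cite{Se}. Here no assumption is made on an underlying model.

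Our proofs rely on a positive definite function attached to the mode, which is at most $\eps$ at the origin and has a universal exponential decay (Lemma~\ref{lem:phi}). It therefore behaves as if it were supported in an interval of length of order $\log(1/\eps)$. Extremal problems for compactly supported positive definite functions are classical~\cite{BK}, and~\eqref{eq:explicit} follows from the usual Poisson summation argument. To reach~\eqref{eq:sharp}, we replace Poisson's formula by a quadrature with nonlinear phase, in the spirit of the quadratures associated with Hermite--Biehler functions in~\cite{HV}. The same phase produces the asymptotically extremal modes.

\begin{Not}
Throughout the paper:
\begin{itemize}
\item $P_x(\theta)=(1-x^2)/(1-2x\cos\theta+x^2)$ is the Poisson kernel at $x\in(-1,1)$;
\item $\mu_0$ is the measure $|\sin\theta|\,d\theta/(2\pi)$ on the unit circle, and $\mathcal M$ is the set of positive measures on the circle with the same mass $2/\pi$;
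\item $z=s+iy$, with $s,y\in\R$, and $\Sigma=\{|y|<\pi/2\}$; the map $k=\tanh(z/2)$ sends $\Sigma$ conformally onto the unit disc, preserves the sign of the imaginary part, and satisfies
\begin{equation}\label{eq:arcs}
k=\tanh s\pm\frac{i}{\cosh s}\qquad\text{for $z=s\pm i\pi/2$;}
\end{equation}
\item horizontal lines are oriented from left to right;
\item $C$ is a constant whose value may change, and subscripts show the parameters on which it depends.
\end{itemize}
\end{Not}

\section{Representations of the causal modes and description of the hydrohedron}\label{sec:rep}

By the Fourier series of $|\sin\theta|$, the Herglotz integral of $\mu_0$ is
\begin{equation}\label{eq:Phi}
\Phi(k)=\int\frac{e^{i\theta}+k}{e^{i\theta}-k}\,d\mu_0(\theta)=\frac2\pi-\frac4\pi\sum_{j=1}^\infty\frac{k^{2j}}{4j^2-1}=\frac2\pi\,\frac{1-k^2}k\,\artanh k.
\end{equation}

\begin{lemma}\label{lem:herglotz}
A function $\omega$ belongs to $\mathcal C$ if, and only if, there exists $\mu\in\mathcal M$ such that
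\begin{equation}\label{eq:herglotz}
\Phi(k)+i\omega(k)=\int\frac{e^{i\theta}+k}{e^{i\theta}-k}\,d\mu(\theta),\qquad|k|<1,
\end{equation}
and
\begin{equation}\label{eq:diameter}
\int P_x\,d(\mu-\mu_0)\geq0,\qquad-1<x<1.
\end{equation}
In particular, $\mathcal C$ is compact for locally uniform convergence.
\end{lemma}

The moment conditions in~\cite{H2} express the positivity of $\mu$, and the reduction to the boundaries of two half-discs is used for real modes in~\cite{PS}. What has to be exploited in the dissipative case is the one-sided constraint~\eqref{eq:diameter}.

Expanding~\eqref{eq:herglotz}, and recalling that $c_1$ is real, we get
\begin{equation}\label{eq:moments}
c_n=-2i\int e^{-in\theta}\,d(\mu-\mu_0),\qquad v=-2\int\sin\theta\,d\mu,\qquad\int\cos\theta\,d\mu=0.
\end{equation}
Let $\nu$ be the probability measure on $[-1,1]$ which is the image of $\frac\pi2\mu$ under $t=\cos\theta$, and define
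\[ q_t(z)=\frac1{\sinh^2z\,(\cosh z-t\sinh z)},\qquad t\in[-1,1]. \]

\begin{lemma}\label{lem:phi}
Let $\omega\in\mathcal C$ and $\eps=1-|v|$. The nonnegative function
\[ p(s)=-\frac2\pi\,\frac{\Im\omega(\tanh(s/2))}{\sinh^2s},\qquad s\in\R\setminus\{0\}, \]
extends holomorphically to $\Sigma$, it is $O(e^{-|s|})$ for $|y|\leq\pi/4$, and
\begin{equation}\label{eq:p}
p(z)=\frac4{\pi^2}\Big(\int q_t(z)\,d\nu(t)-\frac z{\sinh^3z}\Big)\quad(z\neq0),\qquad p(0)=\frac\Gamma{4\pi}.
\end{equation}
Its Fourier transform $\phi(\tau)=\int_\R p(s)e^{-i\tau s}\,ds$ satisfies
\begin{equation}\label{eq:phi}
|\phi(\tau)|\leq\min\big\{\eps,\ 5e^{-\pi|\tau|/2}\big\},\qquad\tau\in\R.
\end{equation}
\end{lemma}

To construct causal modes, we use the following criterion.

\begin{lemma}\label{lem:strip}
Let $f$ be holomorphic in $\Sigma$ and continuous in $\overline\Sigma$, with $f(0)=0$ and $\Im f$ bounded. Assume that, for any $s\in\R$,
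\[ \Im f(s)\geq0,\qquad\Im f(s+i\pi/2)\geq0,\qquad\Im f(s-i\pi/2)\geq-\frac2{\cosh s}. \]
Then $\omega(k)=k-f(2\artanh k)$ is a causal mode.
\end{lemma}

\subsection*{Description of the hydrohedron}

Being compact and convex, $\mathcal H_N$ is determined by its support function, for which Lemma~\ref{lem:herglotz} provides a dual formula. For diffusion modes one can say more: among all the continuations of given coefficients, a single one is the most favorable for~\eqref{eq:diameter} at every point~$x$. For $\gamma\in[-1,1]^N$, we define the rational functions
\begin{equation}\label{eq:schur}
\chi_{N+1}(w)=1,\qquad\chi_j(w)=\frac{\gamma_j+w\chi_{j+1}(w)}{1+\gamma_jw\chi_{j+1}(w)}\quad(j=N,\ldots,1),\qquad\Psi_\gamma(w)=\frac{1+w\chi_1(w)}{1-w\chi_1(w)}.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $N\geq1$.
\begin{enumerate}[(i)]
\item For any $\alpha\in\C^N$,
\begin{equation}\label{eq:support}
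\max_{c\in\mathcal H_N}\Re\sum_{n=1}^N\alpha_nc_n=\inf_T\ \frac1{2\pi}\int_{-\pi}^\pi\big(\max T-T(\theta)\big)\,|\sin\theta|\,d\theta,
\end{equation}
where the infimum is taken over the functions
\[ T(\theta)=2\Im\sum_{n=1}^N\alpha_ne^{-in\theta}+\sum_{j=1}^Jr_jP_{x_j}(\theta),\qquad J\geq0,\quad r_j\geq0,\quad x_j\in(-1,1). \]
\item Real numbers $d_1,\ldots,d_N$ are the first coefficients of a diffusion mode if, and only if, there exists $\gamma\in[-1,1]^N$ such that
\begin{equation}\label{eq:match}
\Psi_\gamma(w)=1+\sum_{j=1}^N\Big(\frac\pi2\,d_j-\frac2{4j^2-1}\Big)w^j+O(w^{N+1})
\end{equation}
and
\begin{equation}\label{eq:dominate}
\Psi_\gamma(x^2)\geq\frac{1-x^2}x\,\artanh x,\qquad0<x<1.
\end{equation}
\end{enumerate}
\end{theorem}

The moment bounds on the unit circle in~\cite{H2} correspond to $J=0$ in (i), and to the solvability of~\eqref{eq:match} in (ii). When~\eqref{eq:match} is solvable, the Schur algorithm determines $\Psi_\gamma$ from $d_1,\ldots,d_N$. It is the analogue of the upper principal representation in the theory of moments~\cite{KN}. So~\eqref{eq:dominate} is one explicit inequality in one real variable. For sound modes with intermediate speed we have no closed formula, and Corollary~\ref{cor:semialg} shows that a finite algebraic description of $\mathcal H_N$ cannot exist.

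\begin{remark}\label{rem:strict}
By~\eqref{eq:moments}, $\Gamma=32/(3\pi)-8\int\sin^2\theta\,d\mu$, so that~\eqref{eq:HSSW} is the Cauchy--Schwarz inequality. Equality forces $\sin\theta=-\pi v/4$ on the support of~$\mu$. If $v\neq0$, this gives $\int P_x\,d\mu=O(1-x)$ as $x\to1$, whereas $\Phi(x)/(1-x)\to\infty$, against~\eqref{eq:diameter}. Since $\Gamma_*(v)$ is attained, \eqref{eq:HSSW} is strict for every $v\neq0$. For $v=0$, equality holds with $\mu=(\delta_0+\delta_\pi)/\pi$.
\end{remark}

\section{Examples of dissipative modes}\label{sec:examples}

\begin{example}
Consider a symmetric hyperbolic system with relaxation,
\[ \partial_tu+A\partial_xu+Bu=0,\qquad A=A^*,\quad\|A\|\leq1,\quad B+B^*\geq0. \]
Its frequencies are the eigenvalues of $kA-iB$. If $e$ is a unit eigenvector, then
\[ \Im\omega=\langle Ae,e\rangle\Im k-\Re\langle Be,e\rangle\leq|\Im k|. \]
Hence Theorems~\ref{thm:Gamma} and~\ref{thm:shape} apply to any branch which vanishes at the origin and is holomorphic for $|k|<R$, with constants independent of the size of the system. They measure how much dissipation is lost when the subcharacteristic condition $|v|\leq1$ is close to equality. For the two-speed model
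\[ \tau(\partial_t^2u-\partial_x^2u)+\partial_tu+v\partial_xu=0,\qquad\tau>0,\quad|v|<1, \]
one has $\Gamma=2\tau(1-v^2)$, and the branch points are given by $2\tau k=-iv\pm\sqrt{1-v^2}$. Therefore $R\Gamma=1-v^2$, and no logarithm appears.
\end{example}

\begin{example}\label{ex:delay}
Suppose that particles move to the right with speed $1$ and, at a small rate $\kappa>0$, start an excursion to the left with speed $1$, which lasts one unit of time. The density of the particles moving to the right solves
\[ \partial_tu+\partial_xu=\kappa\big(u(t-1,x+1)-u(t,x)\big), \]
and the dispersion relation is $i(k-\omega)=\kappa(e^{i(k+\omega)}-1)$. Condition~\eqref{eq:causal} holds for all $k\in\C$, since for $\Im\omega>|\Im k|$ the real parts of the two sides have opposite signs. The branch through the origin is
\[ \omega(k)=k+i\big(W_0(\kappa e^{\kappa+2ik})-\kappa\big), \]
where the Lambert function $W_0$ is holomorphic in the disc of radius $1/e$. We find
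\[ R=\frac12\Big(\log\frac1\kappa-1-\kappa\Big),\qquad\eps=\frac{2\kappa}{1+\kappa},\qquad\Gamma=\frac{4\kappa}{(1+\kappa)^3}. \]
Thus $R\Gamma\sim\eps\log(1/\eps)$ as $\kappa\to0$, which is $\pi/4$ times the maximum in~\eqref{eq:sharp}.
\end{example}

\begin{example}
For a diffusion mode $\omega=-i(d_1k^2+d_2k^4+\ldots)$, condition~\eqref{eq:match} with $N=2$ reads
\[ \frac\pi4\,d_1-\frac13=\gamma_1,\qquad\frac\pi4\,d_2-\frac1{15}=\gamma_1^2+(1-\gamma_1^2)\gamma_2. \]
Fix $0\leq d_1<16/(3\pi)$, that is, $-1/3\leq\gamma_1<1$. The two bounds for $d_2$ in~\cite{H2} are $\gamma_2=\pm1$. The left-hand side of~\eqref{eq:dominate} is continuous and nondecreasing in $\gamma_1$ and $\gamma_2$, and the mode $\omega=0$ has $\gamma_1=-1/3$. So the admissible values of $\gamma_2$ form a closed interval $[\gamma_*,1]$. If $\gamma_2=-1$, the rational function $\Psi_\gamma$ vanishes at $w=1$, and~\eqref{eq:dominate} fails near $x=1$. Hence $\gamma_*>-1$: the upper bound for $d_2$ is sharp, and the lower bound is not.
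\end{example}

\section{Proofs of the representations and of Theorems~\ref{thm:Gamma} and~\ref{thm:exact}}\label{sec:proofs}

\subsection*{Proof of Lemmas~\ref{lem:herglotz}, \ref{lem:phi} and~\ref{lem:strip}}

\begin{proof}[Proof of Lemma~\ref{lem:herglotz}]
The harmonic function $\Re\Phi$ is continuous in the closed disc, with boundary values $|\sin\theta|$. By the maximum principle, $\Re\Phi\geq\pm\Im k$. If $\omega\in\mathcal C$, it follows that $\Phi+i\omega$ has nonnegative real part. Its value at the origin is $2/\pi$, so Herglotz's theorem gives~\eqref{eq:herglotz}. The left-hand side of~\eqref{eq:diameter} equals $-\Im\omega(x)$, which is nonnegative.

Conversely, assume~\eqref{eq:herglotz} and~\eqref{eq:diameter}. Then $\omega(0)=0$. The function $|\Im k|-\Im\omega$ is continuous in the disc, harmonic in each open half-disc, and nonnegative on $(-1,1)$. It is bounded from below by $|\Im k|-\Re\Phi$, which tends to zero at each point of the unit circle. The minimum principle in each half-disc gives~\eqref{eq:causal}.

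Finally, \eqref{eq:diameter} defines a closed subset of the weak-$*$ compact set~$\mathcal M$, so $\mathcal C$ is compact.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
For $x=\tanh(s/2)$ and $t=\cos\theta$, we have
\[ P_x(\theta)=\frac1{\cosh s-t\sinh s},\qquad\Phi(x)=\frac2\pi\,\frac s{\sinh s}. \]
Taking real parts in~\eqref{eq:herglotz}, we get the first formula in~\eqref{eq:p} for real $z\neq0$. The image of $\frac\pi2\mu_0$ under $t=\cos\theta$ is $dt/2$, so we may also write
\begin{equation}\label{eq:sigma}
p=\frac4{\pi^2}\int q_t\,d\sigma(t),\qquad d\sigma=d\nu-\frac{dt}2,\qquad\int d\sigma=\int t\,d\sigma=0,
\end{equation}
where the last equality follows from~\eqref{eq:moments}. For $|t|\leq1$,
\[ |\Re(\cosh z-t\sinh z)|=|\cos y|\,(\cosh s-t\sinh s)\geq|\cos y|\,e^{-|s|}. \]
Hence $p$ is holomorphic in $\Sigma\setminus\{0\}$, with at most a pole at the origin, and
\begin{equation}\label{eq:qbound}
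|q_t(z)|\leq Ce^{-|s|}\qquad\text{if $|\cos y|\geq1/\sqrt2$ and $\operatorname{dist}(z,i\pi\Z)\geq\pi/4$,}
\end{equation}
uniformly in~$t$. Since $-\Im\omega(\tanh(s/2))=\Gamma s^2/8+O(s^3)$, the singularity is removable and $p(0)=\Gamma/(4\pi)$.

We now compute $\phi$. For fixed $t$, we have $q_t(z+i\pi)=-q_t(z)$, and $q_t\to0$ as $|s|\to\infty$, uniformly in~$y$. If $t=\tanh a$, the only pole of $q_t$ in $0<y<\pi$ is $a+i\pi/2$. It is simple, and
\begin{equation}\label{eq:residue}
\operatorname*{Res}_{z=a+i\pi/2}q_t=\frac i{\cosh a}=i\sqrt{1-t^2}.
\end{equation}
If $t=\pm1$, there is no such pole, and the corresponding terms below are zero. Since $q_t(z)=z^{-2}+tz^{-1}+O(1)$ near the origin, the residue of $q_te^{i\tau z}$ at $i\pi$ is $-e^{-\pi\tau}(t+i\tau)$. The residue theorem in $\pi/4<y<5\pi/4$ gives
\[ (1+e^{-\pi\tau})\int_{\R+i\pi/4}q_te^{i\tau z}\,dz=-2\pi\sqrt{1-t^2}\,e^{i\tau a-\pi\tau/2}-2\pi i\,e^{-\pi\tau}(t+i\tau). \]
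We integrate against $\sigma$. The last term disappears by~\eqref{eq:sigma}. Since the integral of $pe^{i\tau z}$ may be moved from $\R+i\pi/4$ to $\R$, we obtain
\[ \phi(-\tau)=-\frac4{\pi\cosh(\pi\tau/2)}\int\sqrt{1-t^2}\,e^{i\tau\artanh t}\,d\sigma(t). \]
The last integral has modulus at most $1+\pi/4$, so $|\phi(\tau)|\leq(2+8/\pi)e^{-\pi|\tau|/2}\leq5e^{-\pi|\tau|/2}$. On the other hand, $p\geq0$ on $\R$, so that, by~\eqref{eq:moments},
\[ |\phi(\tau)|\leq\phi(0)=1-\frac4\pi\int\sqrt{1-t^2}\,d\nu=1-2\int|\sin\theta|\,d\mu\leq1-|v|.\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strip}]
Let $k=\tanh(z/2)$. The function $|\Im k|-\Im\omega(k)$ equals $\Im f$ for $0\leq y\leq\pi/2$, and $\Im f-2\Im k$ for $-\pi/2\leq y\leq0$. In each of these two strips it is bounded and harmonic, and by~\eqref{eq:arcs} its boundary values are nonnegative. The Phragm\'en--Lindel\"of principle concludes the proof.
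\end{proof}

\subsection*{Proof of Theorems~\ref{thm:Gamma} and~\ref{thm:exact}}

For $\delta\in(0,1/2)$ and $L>1$, we define in $|y|<\pi$ the functions
\[ S(z)=\exp\Big(-\frac{2i}\pi\int_0^zw\coth w\,dw\Big),\qquad\rho(z)=1+\delta(\cosh z-1),\qquad\Theta(z)=\frac{e^{iLz}S(z)}{\rho(z)^2}. \]
The function $S$ is a rescaled power of H\"older's double sine function, and the factor $\rho^{-2}$ only serves as a cut-off.

\begin{lemma}\label{lem:Theta}
The function $\Theta$ is holomorphic in $|y|<\pi$. With $\ell=L-2/\pi$, it satisfies
\begin{align}
\label{eq:Th0}
\Theta(z)&=\exp\big(i\ell z-\delta z^2+O(z^3)\big)\qquad\text{as $z\to0$,}\\
\label{eq:Threal}
|\Theta(s)|&=\rho(s)^{-2},\\
\label{eq:Thlines}
|\Theta(s\pm i\pi/2)|&\leq(1-\delta)^{-2}\big(2e^{-\pi L/2}\cosh s\big)^{\pm1},\\
\label{eq:Thdecay}
|\Theta(s+iy)|&\leq C_\delta\,e^{-Ly}\,e^{-(2-2y/\pi)|s|},\qquad|y|\leq3\pi/4.
\end{align}
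\end{lemma}

\begin{proof}
At a zero of $\rho$ we have $\cosh z<-1$, which is impossible for $|y|<\pi$. Formulas~\eqref{eq:Th0} and~\eqref{eq:Threal} are immediate.

Since $\coth(s\pm i\pi/2)=\tanh s$, we have $\partial_s\log|S(s\pm i\pi/2)|=\pm\tanh s$. The identity $\int_0^{\pi/2}y\cot y\,dy=\frac\pi2\log2$ gives $S(\pm i\pi/2)=2^{\pm1}$. Therefore,
\[ |S(s\pm i\pi/2)|=(2\cosh s)^{\pm1}. \]
On these two lines $\Re\rho=1-\delta$, and~\eqref{eq:Thlines} follows. Finally, for $|y|\leq3\pi/4$,
\[ \partial_y\log|S|=\frac2\pi\Re(z\coth z)=\frac2\pi|s|+O(1),\qquad|\rho|^{-1}\leq C_\delta\,e^{-|s|}, \]
and this gives~\eqref{eq:Thdecay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gamma}]
Let $\omega\in\mathcal C$, and let $p$ and $\phi$ be as in Lemma~\ref{lem:phi}. Both are continuous and decay exponentially, so Poisson's summation formula applies. Using $p\geq0$ and~\eqref{eq:phi}, for any $L>0$ we get
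\[ \frac\Gamma{2L}=\frac{2\pi}L\,p(0)\leq\frac{2\pi}L\sum_{j\in\Z}p\Big(\frac{2\pi j}L\Big)=\sum_{j\in\Z}\phi(jL)\leq\eps+\frac{10}{e^{\pi L/2}-1}. \]
The choice $e^{\pi L/2}=1+10/(\delta\eps)$ proves~\eqref{eq:explicit}.

To prove~\eqref{eq:sharp}, we fix $\delta\in(0,1/2)$, take $L$ sufficiently large depending only on $\delta$, and write $\Lambda=\log(1/\eps)$.

\medskip

\emph{The upper bound.} By~\eqref{eq:Threal}, \eqref{eq:Thdecay} and the maximum principle, $|\Theta|<1$ in the strip $0\leq y\leq3\pi/4$, except at the origin. Moreover, $\Theta\to0$ uniformly in this strip, as $|s|\to\infty$. We set
\[ U=\frac\Theta{1-\Theta},\qquad G=1+2U=\frac{1+\Theta}{1-\Theta}. \]
Then $\Re G\geq0$ on $\R\setminus\{0\}$ and, by~\eqref{eq:Th0}, $G$ has a simple pole at the origin, with residue $2i/\ell$. Moving the line $\R+i\pi/4$ down to the real axis, indented above the origin, we find
\[ \int_{\R+i\pi/4}pG\,dz=\mathrm{p.v.}\int_\R pG\,ds+\frac{2\pi}\ell\,p(0). \]
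We take real parts. Since $p\geq0$ on $\R$ and $\int_{\R+i\pi/4}p\,dz=\phi(0)\leq\eps$, we obtain
\begin{equation}\label{eq:quadrature}
\frac\Gamma{2\ell}\leq\eps+2\,\Big|\int_{\R+i\pi/4}pU\,dz\Big|.
\end{equation}
We insert~\eqref{eq:p} in the last integral, and we move each term to the line $\R+3i\pi/4$, where $|U|\leq C_\delta e^{-3\pi L/4}$. The function $z/\sinh^3z$ has no pole between the two lines, so its contribution is $O(e^{-3\pi L/4})$. The same holds for $q_{\pm1}$. For $t=\tanh a$, by~\eqref{eq:qbound} and~\eqref{eq:residue},
\[ \Big|\int_{\R+i\pi/4}q_tU\,dz\Big|\leq2\pi\,\frac{|U(a+i\pi/2)|}{\cosh a}+C_\delta\,e^{-3\pi L/4}. \]
On the line $y=\pi/2$ we have $|\Theta|\leq C_\delta e^{-\pi L/2}$, so that $|U|\leq(1+o(1))|\Theta|$ uniformly, as $L\to\infty$. By~\eqref{eq:Thlines}, the right-hand side above is at most
\[ 4\pi\,(1-\delta)^{-2}\,(1+o(1))\,e^{-\pi L/2}, \]
uniformly in~$t$. Since $\nu$ is a probability measure, \eqref{eq:quadrature} yields
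\[ \Gamma\leq2\Big(L-\frac2\pi\Big)\Big(\eps+\frac{32}\pi\,(1-\delta)^{-3}e^{-\pi L/2}\Big) \]
for every $\omega\in\mathcal C$ and every sufficiently large $L$. For small $\eps$, we choose $L$ by
\[ e^{\pi L/2}=\frac{32}\pi\,(1-\delta)^{-3}\,\frac\Lambda\eps. \]
This gives
\begin{equation}\label{eq:upper}\begin{split}
\frac{\pi\,\Gamma_*(v)}{4\eps}&\leq\Big(\Lambda+\log\Lambda+\log\frac{32}\pi-3\log(1-\delta)-1\Big)\Big(1+\frac1\Lambda\Big)\\
&=\Lambda+\log\Lambda+\log\frac{32}\pi-3\log(1-\delta)+o(1).
\end{split}\end{equation}

\medskip

\emph{The lower bound.} We set
\[ \eta=8(1-\delta)^3e^{-\pi L/2},\qquad W(z)=\frac{i\eta}4\,\Theta(z)\sinh z. \]
By~\eqref{eq:Thdecay}, $W$ is bounded in $\overline\Sigma$, and it is uniformly small on $y=\pi/2$. On $y=-\pi/2$ we have $i\sinh z=\cosh s$, and~\eqref{eq:Thlines} gives $|W|\leq1-\delta$. Hence $|W|\leq1-\delta$ in $\overline\Sigma$, and the function
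\begin{equation}\label{eq:extremal}
f(z)=i\eta\Big(1-\frac{\Theta(z)}{1+W(z)}\Big)-\frac2\pi\,(1-\delta)\,\eta z
\end{equation}
is holomorphic near $\overline\Sigma$, vanishes at the origin, and has bounded imaginary part. We check the three conditions in Lemma~\ref{lem:strip}.

On $y=\pi/2$, by~\eqref{eq:Thdecay},
\[ \Im f=\eta\Big(\delta-\Re\frac\Theta{1+W}\Big)\geq0. \]
On $y=-\pi/2$, since $|W|<1$ implies $\Re(W/(1+W))<1/2$,
\[ \Im f=(2-\delta)\eta-\frac4{\cosh s}\Re\frac W{1+W}\geq-\frac2{\cosh s}. \]
On the real axis, let
\[ Z=\frac{1+W}\Theta=\frac1\Theta+\frac{i\eta}4\sinh z,\qquad\text{so that}\qquad\Im f=\eta\,\frac{|Z|^2-\Re Z}{|Z|^2}. \]
By~\eqref{eq:Threal}, $Z=re^{i\beta}+ib$, with $r=\rho(s)^2$, $b=\frac\eta4\sinh s$ and $\beta$ real. Then
\[ |Z|^2-\Re Z=r^2+b^2+r(2b\sin\beta-\cos\beta)\geq r\big(r-\sqrt{1+4b^2}\big). \]
This is nonnegative as soon as $\eta\leq2\delta$, because
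\[ r^2\geq\rho^2=1+2\delta(\cosh s-1)+\delta^2(\cosh s-1)^2\geq1+\delta^2\sinh^2s. \]
Therefore $\omega(k)=k-f(2\artanh k)$ is a causal mode.

It remains to compute its first two coefficients. Let $\ell_1=\ell-\eta/4$. By~\eqref{eq:Th0},
\[ Z=1-i\ell_1z+\Big(\delta-\frac{\ell^2}2\Big)z^2+O(z^3), \]
and so
\[ f(z)=\eta\Big(\ell_1-\frac2\pi(1-\delta)\Big)z+i\eta\Big(\ell_1^2-\frac{\ell^2}2+\delta\Big)z^2+O(z^3). \]
Since $z=2k+O(k^3)$, the mode has speed $1-\eps$ and attenuation $\Gamma$, where
\[ \eps=2\eta\Big(\ell_1-\frac2\pi(1-\delta)\Big),\qquad\Gamma=4\eta\big(\ell^2+O(1)\big), \]
as $L\to\infty$. It follows that
\[ \frac{\pi\Gamma}{4\eps}=\frac{\pi\ell}2+1-\delta+o(1)=\frac{\pi L}2-\delta+o(1),\qquad\eps=16(1-\delta)^3L\,e^{-\pi L/2}\,(1+o(1)). \]
The second relation shows that $L\sim2\Lambda/\pi$, and then that
\[ \frac{\pi L}2=\Lambda+\log\Lambda+\log\frac{32}\pi+3\log(1-\delta)+o(1). \]
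Moreover, $\eps$ is a positive continuous function of $L$ which tends to zero, so it takes all sufficiently small positive values. We conclude that
\begin{equation}\label{eq:lower}
\frac{\pi\,\Gamma_*(1-\eps)}{4\eps}\geq\Lambda+\log\Lambda+\log\frac{32}\pi+3\log(1-\delta)-\delta+o(1).
\end{equation}
Since $\delta$ is arbitrarily small, \eqref{eq:upper} and~\eqref{eq:lower} prove~\eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
To prove (i), consider $\int T\,d(\mu-\mu_0)$, for $\mu\in\mathcal M$ and $T$ as in the statement. By~\eqref{eq:moments}, its infimum over $T$ is $\Re\sum\alpha_nc_n$ if $\mu$ satisfies~\eqref{eq:diameter}, and $-\infty$ otherwise. Its maximum over $\mu$ is $\int(\max T-T)\,d\mu_0$. The functional is affine and continuous in each variable, both variables range over convex sets, and $\mathcal M$ is weak-$*$ compact. By the minimax theorem~\cite{Sion}, the supremum and the infimum may be exchanged, and~\eqref{eq:support} follows from Lemma~\ref{lem:herglotz}.

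To prove (ii), let $\omega$ be a diffusion mode. By Lemma~\ref{lem:herglotz},
\[ \frac\pi2\big(\Phi(k)+i\omega(k)\big)=\Psi(k^2), \]
where $\Psi$ has real coefficients, $\Psi(0)=1$, and $\Re\Psi\geq0$ in the unit disc. By~\eqref{eq:Phi} and~\eqref{eq:diameter}, conditions~\eqref{eq:match} and~\eqref{eq:dominate} hold with $\Psi$ in place of $\Psi_\gamma$.

The Schur algorithm \cite[\S1.3]{Simon} represents $\Psi$ as in~\eqref{eq:schur}, for some $\gamma\in[-1,1]^N$, with $\chi_{N+1}$ replaced by a holomorphic function $\tilde\chi$ which has real coefficients and satisfies $|\tilde\chi|\leq1$. (If some $|\gamma_j|=1$, the later parameters play no role, and we take them and $\tilde\chi$ equal to zero.) Replacing $\tilde\chi$ by $1$ changes $\Psi$ by $O(w^{N+1})$, and this gives~\eqref{eq:match}. For $w\in(0,1)$, each of the maps
\[ u\mapsto\frac{\gamma_j+wu}{1+\gamma_jwu} \]
sends $[-1,1]$ into itself and is nondecreasing, and $u\mapsto(1+wu)/(1-wu)$ is increasing on $[-1,1]$. Hence $\Psi_\gamma(w)\geq\Psi(w)$, and this gives~\eqref{eq:dominate}.

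Conversely, assume~\eqref{eq:match} and~\eqref{eq:dominate}. In the unit disc $|\chi_j|\leq1$, so $\Re\Psi_\gamma\geq0$. By Herglotz's theorem and Lemma~\ref{lem:herglotz}, $\omega(k)=-i\big(\frac2\pi\Psi_\gamma(k^2)-\Phi(k)\big)$ is a diffusion mode, and its first coefficients are $d_1,\ldots,d_N$.
\end{proof}

\section{The higher order coefficients near the speed of light}\label{sec:higher}

In this section we prove Theorem~\ref{thm:shape}. By symmetry, we assume that $v=1-\eps$, with $\eps\in(0,1]$. With $\phi$ as in Lemma~\ref{lem:phi}, we now set
\[ L=\frac\lambda2=\frac2\pi\log\frac5\eps>1,\qquad\psi_\omega(r)=\frac{\phi(Lr)}\eps. \]
Then $\psi_\omega$ is the Fourier transform of a positive measure of mass at most $1$, and~\eqref{eq:phi} reads
\begin{equation}\label{eq:psi}
|\psi_\omega(r)|\leq\min\big\{1,\ e^{-\pi L(|r|-1)/2}\big\}.
\end{equation}
The function $\psi_\omega$ only depends on the values of $\Im\omega$ on the real axis. Nevertheless, it determines all the coefficients to leading order.

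\begin{proposition}\label{prop:coeff}
For any $n\geq2$, the numbers $m_n$ in~\eqref{eq:mn} satisfy
\begin{equation}\label{eq:coeff}
\Big|m_n-\frac1{(n-2)!}\int_0^\infty\psi_\omega(r)\,r^{n-2}\,dr\Big|\leq\frac{C_n}L.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(z)=k-\omega(k)$, with $k=\tanh(z/2)$. We write $f=F+E$, where
\[ F(z)=\frac i2\,\sinh^2z\int_0^\infty\phi(\tau)\,e^{i\tau z}\,d\tau. \]
By~\eqref{eq:phi}, $F$ is holomorphic in $\Sigma$. By Fourier inversion, on the real axis
\[ \Im F=\frac\pi2\,p(s)\sinh^2s=\Im f. \]
Hence $E(z)=\sum_{n\geq1}b_nz^n$ has real coefficients, and $b_1=\eps/2$.

We estimate $b_n$ by adapting Rogosinski's argument for typically real functions~\cite{Ro}. For $z=e^{i\theta}$, $0<\theta<\pi$, we have $\Im f\geq0$ by~\eqref{eq:causal}, and $|F|\leq\eps/\sin\theta$, because $|\phi|\leq\eps$ and $|\sinh z|^2\leq2$. It follows that $|\Im E|\leq\Im E+2\eps/\sin\theta$. Using
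\[ b_n=\frac2\pi\int_0^\pi\Im E(e^{i\theta})\sin n\theta\,d\theta,\qquad|\sin n\theta|\leq n\sin\theta, \]
we get $|b_n|\leq n(b_1+4\eps)\leq5n\eps$.

By~\eqref{eq:psi}, the moments $M_j=\int_0^\infty\phi(\tau)\tau^j\,d\tau$ satisfy $|M_j|\leq C_j\eps L^{j+1}$. So, for $n\geq2$, the coefficient of $z^n$ in $f$ is
\[ \frac{i^{n-1}M_{n-2}}{2\,(n-2)!}+O(\eps L^{n-2}). \]
We substitute $z=2\artanh k=2k+O(k^3)$. The powers $z^j$ with $j<n$ contribute $O(\eps L^{n-2})$ to the coefficient of $k^n$. Therefore,
\[ c_n=-\frac{(2i)^{n-1}M_{n-2}}{(n-2)!}+O(\eps L^{n-2}), \]
with a constant depending only on $n$. Dividing by $-\eps(2iL)^{n-1}$, we obtain~\eqref{eq:coeff}.
\end{proof}

Let $\mathcal P$ be the set of the continuous positive definite functions $\psi:\R\to\C$ which vanish for $|r|\geq1$ and satisfy $\psi(0)\leq1$. By the factorization theorem of Krein and Boas--Kac~\cite{BK}, the elements of $\mathcal P$ are exactly the functions
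\[ \psi(r)=\int_\R g(t)\,\overline{g(t+r)}\,dt, \]
where $g\in L^2(\R)$ vanishes outside $(0,1)$ and $\|g\|_{L^2}\leq1$. For such a function and $n\geq2$,
\begin{equation}\label{eq:volterra}
\frac1{(n-2)!}\int_0^1\psi(r)\,r^{n-2}\,dr=\int_0^1\overline{g(u)}\int_0^u\frac{(u-t)^{n-2}}{(n-2)!}\,g(t)\,dt\,du=\langle V^{n-1}g,g\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Estimate~\eqref{eq:cn} follows from~\eqref{eq:psi} and~\eqref{eq:coeff}. The set $\mathcal V_N$ is compact, because $V$ is a compact operator. To prove the convergence of $\mathcal K_N(\eps)$, we show that any sequence of points in $\mathcal K_N(\eps_j)$, with $\eps_j\to0$, has a subsequence converging to a point of $\mathcal V_N$, and that each point in a dense subset of $\mathcal V_N$ is a limit of points in $\mathcal K_N(\eps)$, as $\eps\to0$.

Let $\omega_j\in\mathcal C$ have speed $1-\eps_j$. After passing to a subsequence, the positive measures whose Fourier transforms are $\psi_{\omega_j}$ converge vaguely to a positive measure of mass at most~$1$. Let $\psi$ be its Fourier transform. For any $h\in L^1(\R)$, we have $\int\psi_{\omega_j}h\to\int\psi h$, since the Fourier transform of $h$ is continuous and vanishes at infinity. By~\eqref{eq:psi}, $\psi$ vanishes for $|r|\geq1$, so that $\psi\in\mathcal P$. Again by~\eqref{eq:psi}, $\int_1^\infty|\psi_{\omega_j}|\,r^{n-2}\,dr\to0$. By~\eqref{eq:coeff} and~\eqref{eq:volterra}, the vectors $(m_2,\ldots,m_N)$ converge to a point of $\mathcal V_N$.

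Conversely, let $\psi\in\mathcal P$. Replacing $\psi(r)$ by $a\psi(r/a)$, with $a<1$ close to $1$, we may assume that $\psi(0)\leq a$ and that $\psi(r)=0$ for $|r|\geq a$. With $k=\tanh(z/2)$, we set $B(z)=2k^2(1-k^2)$ and
\[ f(z)=\eps\,(1-\psi(0))\,k+\eps\,B(z)\Big(\frac{\psi(0)}z+i\int_0^{aL}\psi(\tau/L)\,e^{i\tau z}\,d\tau\Big). \]
Since $B(z)=z^2/2+O(z^4)$, the function $f$ is holomorphic near $\overline\Sigma$, bounded in $\overline\Sigma$, and $f=\eps k+O(k^2)$. By~\eqref{eq:arcs}, $|B|=4/\cosh s$ on the lines $y=\pm\pi/2$.

On the real axis, $B\geq0$ and $\psi$ has a nonnegative Fourier transform, so
\[ \Im f=\frac{\eps B}2\int_\R\psi(\tau/L)\,e^{i\tau s}\,d\tau\geq0. \]
On $y=\pi/2$, we use $1/z=-i\int_0^\infty e^{i\tau z}\,d\tau$ to get
\[ \Im f\geq\frac\eps{\cosh s}\Big(1-a-4\int_0^\infty|\psi(\tau/L)-\psi(0)|\,e^{-\pi\tau/2}\,d\tau\Big). \]
By dominated convergence, this is positive for small~$\eps$. On $y=-\pi/2$,
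\[ |\Im f|\leq\frac{C\eps\,e^{\pi aL/2}}{\cosh s}\leq\frac{5C\eps^{1-a}}{\cosh s}\leq\frac2{\cosh s} \]
for small~$\eps$. By Lemma~\ref{lem:strip}, $\omega(k)=k-f(2\artanh k)$ is a causal mode with speed $1-\eps$. Expanding as at the end of the proof of Proposition~\ref{prop:coeff}, we find
\[ m_n=\frac1{(n-2)!}\int_0^1\psi(r)\,r^{n-2}\,dr+O(1/L). \]
By~\eqref{eq:volterra}, this proves the convergence of $\mathcal K_N(\eps)$ to $\mathcal V_N$.

Finally, the map~\eqref{eq:sym} projects $\mathcal C$ onto the sound modes, and it replaces each $m_n$ by its real part. This gives the last statement.
\end{proof}

\begin{example}\label{ex:third}
For a sound mode, the first dispersive coefficient is $c_3=\eps\lambda^2m_3$. The operator $(V^2+V^{*2})/2$ has kernel $|r-t|/2$, and its nonzero eigenvalues $\kappa$ are determined by
\[ \kappa g''=g,\qquad g'(0)+g'(1)=0,\qquad g(0)+g(1)=g'(1). \]
We may consider separately the eigenfunctions which are even and odd about $r=1/2$. The odd ones give $\kappa=-((2j+1)\pi)^{-2}$, $j\geq0$. The even ones give $\kappa=(2a_0)^{-2}$, where $a_0\approx1.1997$ solves $a_0\tanh a_0=1$, and $\kappa=-(2b)^{-2}$, where $b>\pi/2$ solves $b\tan b=-1$. By Theorem~\ref{thm:shape}, as $v=1-\eps\to1$,
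\[ -\frac{16}{\pi^4}+o(1)\leq\frac{R^2c_3}{\eps\log^2(1/\eps)}\leq\frac4{\pi^2a_0^2}+o(1), \]
and both constants are optimal.
\end{example}

\section{Application of Theorem~\ref{thm:Gamma} to finite hierarchies of bounds}\label{sec:application}

Each stage of the hierarchy in~\cite{H2} requires the positivity of finitely many matrices whose entries are polynomials in the real and imaginary parts of the $c_n$. One may impose these conditions on all circles $|k|=r\leq1$, and then eliminate the coefficients of order higher than~$N$. By the Tarski--Seidenberg theorem, the resulting set is semialgebraic, that is, a finite union of sets defined by finitely many polynomial equalities and inequalities. The same is true for any projection of the feasible set of a finite semidefinite program. None of these procedures gives the hydrohedron exactly.

\begin{corollary}\label{cor:semialg}
For any $N\geq2$, the set $\mathcal H_N\subset\R^{2N}$ is not semialgebraic. The same holds for its subset corresponding to sound modes.
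\end{corollary}

\begin{proof}
Suppose that one of the two sets is semialgebraic. By the Tarski--Seidenberg theorem, $\eps\mapsto\Gamma_*(1-\eps)$ is then a semialgebraic function. A semialgebraic function which is positive for small $\eps>0$ has a Puiseux expansion, so it is asymptotic to $C\eps^q$ as $\eps\to0$, for some $C>0$ and some rational~$q$ (see~\cite{BCR}). This contradicts~\eqref{eq:sharp}.
\end{proof}

\end{document}
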